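\documentclass[10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=25mm, right=25mm, top=25mm, bottom=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}_c^\infty(\R^d)}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{A Short Proof that the Fractional Laplacian has Infinite Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the result of Spener, Weber and Zacher that the fractional Laplacian on $\R^d$ satisfies no Bakry-\'Emery inequality $CD(\kappa,N)$ with finite $N$. The counterexample is a finite sum of dilates of one bump function. Their theorem also asserts that a single function violates the inequality on any prescribed ball. We prove this for $\kappa\ge0$. For $\kappa<0$ we show that it is true on small balls and false on large ones, with bounds that match up to the values of the constants.
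\end{abstract}

\section{Introduction}

The fractional Laplacian generates the rotationally invariant stable L\'evy processes, and it is the standard test case for carrying methods from diffusions over to non-local operators. One such method is the Gamma calculus of Bakry and \'Emery \cite{BE,BGL}. It attaches to a Markov generator $\cL$ the bilinear operators
\begin{equation}\label{eq:abstract}
\Gamma(u,v)=\tfrac12\big(\cL(uv)-u\cL v-v\cL u\big),\qquad
\Gamma_2(u,v)=\tfrac12\big(\cL\Gamma(u,v)-\Gamma(u,\cL v)-\Gamma(\cL u,v)\big).
\end{equation}
With $\Gamma(u)=\Gamma(u,u)$ and $\Gamma_2(u)=\Gamma_2(u,u)$, the \emph{curvature-dimension inequality} $CD(\kappa,N)$ requires that
\[
\Gamma_2(u)\ge\kappa\Gamma(u)+\frac1N(\cL u)^2
\]
almost everywhere, for every test function $u$. The Laplacian on $\R^d$ satisfies $CD(0,d)$, and this leads to the Li-Yau estimate for the heat equation.

Throughout, $d\in\N$ and $\beta\in(0,2)$ are fixed. We write
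\[
\delta_hu(x)=u(x+h)-u(x),\qquad \nu(\diff h)=c_{\beta,d}\,|h|^{-d-\beta}\diff h,
\]
where the value of the normalising constant $c_{\beta,d}>0$ will not matter. For $u,v\in\Cc$ the fractional Laplacian of order $\beta$ and its Gamma operators are
\begin{align}
\cL u&=\int_{\R^d}(\delta_hu+\delta_{-h}u)\,\nu(\diff h),\label{eq:L}\\
\Gamma(u,v)&=\int_{\R^d}(\delta_hu)(\delta_hv)\,\nu(\diff h),\label{eq:G}\\
\Gamma_2(u,v)&=\int_{\R^d}\int_{\R^d}(\delta_h\delta_\sigma u)(\delta_h\delta_\sigma v)\,\nu(\diff h)\,\nu(\diff\sigma).\label{eq:G2}
\end{align}

Garofalo \cite[(20.14)]{Gar} asked whether this operator satisfies $CD(0,N)$ for some finite $N$. Spener, Weber and Zacher \cite{SWZ} showed that it does not, and that no other value of $\kappa$ helps. (Weber and Zacher \cite{WZ} later obtained a Li-Yau inequality by a different route.) The main theorem \cite[Theorem 1.1]{SWZ}, restated in the survey \cite{Z}, asserts that for all $R>0$, $\kappa\in\R$ and $N\in(0,\infty)$ there is a function $u\in\Cc$ with
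\begin{equation}\label{eq:fail}
\Gamma_2(u)(x)<\kappa\Gamma(u)(x)+\frac1N\big(\cL u(x)\big)^2\qquad\text{for all }|x|\le R.
\end{equation}
In this generality the assertion is false: for $\kappa<0$ the radius has to be restricted. Our main result is the following corrected form.

\begin{theorem}\label{thm:main}
There is a constant $C_1=C_1(\beta,d)>0$ such that, whenever $R>0$, $\kappa\in\R$ and $N\in(0,\infty)$ satisfy
\[
\kappa NR^\beta\ge-C_1^{-1}e^{-C_1N},
\]
some $u\in\Cc$ satisfies \eqref{eq:fail}. In particular, such a function exists for every $R>0$ if $\kappa\ge0$, and for every sufficiently small $R>0$ if $\kappa<0$. Hence $CD(\kappa,N)$ fails for all $\kappa\in\R$ and all finite $N>0$.
\end{theorem}

Only the constants in this restriction can be improved.

\begin{theorem}\label{thm:sharp}
There is a constant $C_2=C_2(\beta,d)>0$ such that, whenever $R>0$, $\kappa\in\R$ and $N\in(0,\infty)$ satisfy
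\[
\kappa NR^\beta\le-C_2\,e^{-N/C_2},
\]
no $u\in\Cc$ satisfies \eqref{eq:fail}.
\end{theorem}

Theorem \ref{thm:main} contains all of \cite[Theorem 1.1]{SWZ} that the argument given there establishes, including the answer to Garofalo's question. That argument combines the case $\kappa=0$ on arbitrary balls \cite[Theorem 3.8]{SWZ} with a dilation that makes the curvature term negligible \cite[Proposition 2.3]{SWZ}. This dilation also shrinks the ball, so it does not give arbitrary $R$ when $\kappa<0$.

The only earlier proof that we know of is the one in \cite{SWZ}, which builds on the discrete case \cite{SWZd}. It starts in dimension one from a function equal to $|x|^{\beta-\varepsilon}$ for $|x|\ge1$, and shows that $\cL u(0)\gtrsim\varepsilon^{-1}$ and $\Gamma_2(u)(0)\lesssim\varepsilon^{-1}$. The function is then cut off at infinity. Both steps divide the double integral \eqref{eq:G2} into many regions and treat several ranges of $\beta$ separately. A second approximation leads to $d>1$, and a continuity argument leads from the origin to a ball.

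We use instead the function
\[
u(x)=\sum_{k=0}^{n-1}2^{k\beta}\varphi(2^{-k}x),
\]
where $\varphi$ is a bump function that is constant on the unit ball. On this ball each term contributes at least a fixed amount to $-\cL u$, so that $(\cL u)^2\gtrsim n^2$. The terms are almost orthogonal for $\Gamma_2$, so that $\Gamma_2(u)\lesssim n$. The proof is short because our bound for the interaction of two terms factorises in $h$ and $\sigma$, which leaves a single elementary integral. It treats all $d$ and $\beta$ at once and involves no limiting procedure.

The profile behind this example is due to \cite{SWZd,SWZ}: the difference $u(0)-u(x)$ is comparable to $|x|^\beta$ for $2\le|x|\le2^n$, and $n$ takes the place of $1/\varepsilon$. A comparison of $n$ with $n^2$ also appears in \cite{SWZd}, for sparsely supported kernels. Almost orthogonality of dyadic pieces is a classical device of harmonic analysis, see \cite[Chapter VII]{Stein}.

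The proof of Theorem \ref{thm:main} consists of Section \ref{sec:gamma} and Subsections \ref{sec:example} and \ref{sec:balls}. Subsection \ref{sec:sharp} is needed only for Theorem \ref{thm:sharp}.

\section{Gamma Calculus and Dilations}\label{sec:gamma}

Put $m(h)=\min\{1,|h|\}$. We have $\|\delta_hf\|_\infty\le(2\|f\|_\infty+\|\nabla f\|_\infty)\,m(h)$, and $\delta_h$ commutes with derivatives. Hence for each $u\in\Cc$ there is a constant $M$ with
\begin{equation}\label{eq:diff}
\|\delta_hu\|_\infty\le M\,m(h),\qquad\|\delta_h\delta_\sigma u\|_\infty\le M\,m(h)\,m(\sigma)\qquad(h,\sigma\in\R^d).
\end{equation}
Since $\delta_h+\delta_{-h}=-\delta_h\delta_{-h}$ and $\int m^2\diff\nu<\infty$, the integrals \eqref{eq:L}--\eqref{eq:G2} converge absolutely and are continuous in $x$.

The theorem of \cite{SWZ} is formulated in terms of these integrals, and we use nothing else. They do agree with \eqref{eq:abstract}. For $\Gamma$ this follows from $\delta_h(uv)-u\,\delta_hv-v\,\delta_hu=(\delta_hu)(\delta_hv)$. As $\cL$ commutes with $\delta_h$, one then finds $\frac12\cL\Gamma(u)-\Gamma(u,\cL u)=\int\Gamma(\delta_hu)\,\nu(\diff h)$, which gives \eqref{eq:G2}.

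For $r>0$ define the dilation $S_ru(x)=r^\beta u(x/r)$. From $\int f(h/r)\,\nu(\diff h)=r^{-\beta}\int f\diff\nu$ we get
\begin{equation}\label{eq:scaling}
\cL(S_ru)(rx)=\cL u(x),\qquad\Gamma(S_ru)(rx)=r^\beta\,\Gamma(u)(x),\qquad\Gamma_2(S_ru)(rx)=\Gamma_2(u)(x).
\end{equation}
Thus $S_Ru$ satisfies \eqref{eq:fail} with parameters $(\kappa,N,R)$ if and only if $u$ does so with $(\kappa R^\beta,N,1)$. \emph{In both theorems we may therefore assume that $R=1$.}

Fix an exponent $\theta$ with $\beta/2<\theta<\min\{1,\beta\}$, which is possible because $0<\beta<2$. The next lemma is the key estimate.

\begin{lemma}\label{lem:key}
For each $\varphi\in\Cc$ there is a constant $K$ such that for all $r,s>0$, everywhere on $\R^d$,
\[
|\Gamma(S_r\varphi,S_s\varphi)|\le K\,r^\theta s^{\beta-\theta},\qquad
|\Gamma_2(S_r\varphi,S_s\varphi)|\le K\,(r/s)^{2\theta-\beta}.
\]
\end{lemma}

\begin{proof}
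By \eqref{eq:diff} we have $|\delta_hS_r\varphi|\le Mr^\beta m(h/r)$ and $|\delta_h\delta_\sigma S_r\varphi|\le Mr^\beta m(h/r)\,m(\sigma/r)$. So the two left-hand sides are at most $M^2(rs)^\beta I$ and $M^2(rs)^\beta I^2$ respectively, where
\[
I=\int m(h/r)\,m(h/s)\,\nu(\diff h)
\le\int m(h/r)\,|h/s|^\theta\,\nu(\diff h)
=r^{\theta-\beta}s^{-\theta}\int m(h)\,|h|^\theta\,\nu(\diff h).
\]
The inequality holds because $0<\theta<1$, and the last integral is finite because $\theta<\beta<1+\theta$.
\end{proof}

\section{Proofs of the Main Results}

\subsection{The Smooth Counterexample with Compact Support}\label{sec:example}

Define $b>0$ by $2b\,\nu(\{|h|\ge3\})=1$. Fix $\varphi\in\Cc$ with $0\le\varphi\le b$, with $\varphi(x)=b$ for $|x|\le1$, and with $\varphi(x)=0$ for $|x|\ge2$.

\begin{prop}\label{prop:example}
There is a constant $A=A(\beta,d)>0$ such that, for every integer $n\ge1$, the function $u=\sum_{k=0}^{n-1}S_{2^k}\varphi\in\Cc$ satisfies
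\[
\cL u(x)\le-n,\qquad\Gamma_2(u)(x)\le An,\qquad\Gamma(u)(x)\le A\,2^{\beta n}\qquad\text{for all }|x|\le1.
\]
\end{prop}

\begin{proof}
Let $|x|\le1$. Then $\delta_h\varphi(x)\le0$ for all $h$, and $\delta_h\varphi(x)=-b$ for $|h|\ge3$. Hence $\cL\varphi\le-1$ on the closed unit ball, and \eqref{eq:scaling} gives $\cL u(x)=\sum_{k=0}^{n-1}(\cL\varphi)(2^{-k}x)\le-n$.

Next we expand by bilinearity and apply Lemma \ref{lem:key}. For $\Gamma_2$ we use symmetry to let $r$ be the smaller of the two scales. This yields
\[
\Gamma_2(u)\le K\sum_{j,k=0}^{n-1}2^{-(2\theta-\beta)|j-k|},\qquad
\Gamma(u)\le K\sum_{j=0}^{n-1}2^{\theta j}\sum_{k=0}^{n-1}2^{(\beta-\theta)k}.
\]
The numbers $2\theta-\beta$, $\theta$ and $\beta-\theta$ are positive, so summing the geometric series gives the claim.
\end{proof}

\subsection{Failure of \texorpdfstring{$CD(\kappa,N)$}{CD(k,N)} on Balls}\label{sec:balls}

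\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R=1$ and $C_1=8A$. Take $u$ from Proposition \ref{prop:example}, where $n$ is the integer with $2AN<n\le2AN+1$. On the closed unit ball we have
\[
N\Gamma_2(u)\le ANn<\frac{n^2}2
\qquad\text{and}\qquad
-\kappa N\,\Gamma(u)\le\frac{e^{-8AN}}{8A}\cdot A\,4^{2AN+1}\le\frac12\le\frac{n^2}2.
\]
Adding these gives $N\big(\Gamma_2(u)-\kappa\Gamma(u)\big)<n^2\le(\cL u)^2$, which is \eqref{eq:fail}.
\end{proof}

\begin{remark}
The inequality $\Gamma_2(u)(x)>0$, which is included in \cite[Theorem 3.8]{SWZ}, holds for every non-zero $u\in\Cc$. Indeed, if $\Gamma_2(u)(x)=0$, then $h\mapsto\delta_hu(x)$ is additive by \eqref{eq:G2}. It is also bounded, so it vanishes, and $u=0$.
\end{remark}

\subsection{The Obstruction for Negative Curvature on Large Balls}\label{sec:sharp}

To prove Theorem \ref{thm:sharp} we estimate averages of $\cL u$. Put
\[
\|f\|_*^2=c_{\beta,d}^{-1}\int_{\R^d}f(h)^2\,|h|^{d+\beta}\diff h.
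\]

\begin{lemma}\label{lem:dual}
Let $u,\psi\in\Cc$ and $x\in\R^d$. Then $\cL\psi\in L^1(\R^d)$, $\|\cL\psi\|_*<\infty$, and
\begin{equation}\label{eq:dual}
\int\cL u(x+h)\,\psi(h)\diff h=\int\delta_hu(x)\,\cL\psi(h)\diff h.
\end{equation}
The square of this quantity is at most $\|\cL\psi\|_*^2\,\Gamma(u)(x)$.
\end{lemma}

\begin{proof}
The function $\cL\psi$ is bounded, and outside the support of $\psi$ we have $\cL\psi(h)=2c_{\beta,d}\int\psi(y)|h-y|^{-d-\beta}\diff y$. So $|\cL\psi(h)|\le C(1+|h|)^{-d-\beta}$, which proves the first two claims.

If $v$ is smooth and bounded with bounded derivatives, then $\int(\cL v)\psi=\int v\,\cL\psi$. This follows from Fubini's theorem, since $\delta_\sigma+\delta_{-\sigma}$ is symmetric and both $\|(\delta_\sigma+\delta_{-\sigma})v\|_\infty$ and $\|(\delta_\sigma+\delta_{-\sigma})\psi\|_{L^1}$ are $O(m(\sigma)^2)$. The choice $v(h)=u(x+h)-u(x)$ gives \eqref{eq:dual}. The last claim is the Cauchy-Schwarz inequality.
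\end{proof}

The following converse to Proposition \ref{prop:example} is in the spirit of the logarithmic inequality of Brezis and Gallou\"et \cite{BG}. Its proof uses the telescoping sum familiar from Calder\'on's reproducing formula. The case $n=0$, which needs only Step 1, already rules out \eqref{eq:fail} when $\kappa NR^\beta\le-B$.

\begin{prop}\label{prop:converse}
There is a constant $B=B(\beta,d)>0$ with the following property. If $u\in\Cc$ and $x$ minimises $|\cL u|$ over the closed unit ball, then for every integer $n\ge0$
\[
\big(\cL u(x)\big)^2\le B\,\big(n\,\Gamma_2(u)(x)+2^{-\beta n}\,\Gamma(u)(x)\big).
\]
\end{prop}

\begin{proof}
We may assume $\cL u(x)\ne0$. Then the continuous function $\cL u$ has constant sign on the closed unit ball. After an orthogonal change of variables, $x=-te_1$ with $0\le t\le1$.

Fix, independently of $u$ and $x$, a smooth probability density $p_0$ supported in the open ball with centre $e_1/4$ and radius $1/12$. For $k\ge0$ set
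\[
p_k(h)=2^{-kd}p_0(2^{-k}h),\qquad q_k=p_k*p_k,\qquad T_k=\int\cL u(x+h)\,q_k(h)\diff h.
\]
The support of $p_0$ lies in $\{1/6<|h|<1/3\}$, so the $p_k$ have pairwise disjoint supports. Note that $q_k(h)=2^{-kd}q_0(2^{-k}h)$. A change of variables gives
\begin{equation}\label{eq:norms}
\|p_k\|_*^2=2^{\beta k}\|p_0\|_*^2,\qquad
\|\cL p_k\|_*^2=2^{-\beta k}\|\cL p_0\|_*^2,\qquad
\|\cL q_k\|_*^2=2^{-\beta k}\|\cL q_0\|_*^2.
\end{equation}

\emph{Step 1: the first and the last average.} On the support of the probability density $q_0$ we have $|x+h|\le|\frac12-t|+\frac16<1$. The constant sign of $\cL u$ and the choice of $x$ therefore give the first of the inequalities
\begin{equation}\label{eq:ends}
|\cL u(x)|\le|T_0|,\qquad T_n^2\le2^{-\beta n}\,\|\cL q_0\|_*^2\,\Gamma(u)(x).
\end{equation}
The second follows from Lemma \ref{lem:dual} and \eqref{eq:norms}.

\emph{Step 2: their difference.} We have $q_k-q_{k+1}=f_k*g_k$ with $f_k=p_k+p_{k+1}$ and $g_k=p_k-p_{k+1}$. Applying \eqref{eq:dual} at the point $x+\sigma$, and then using $\int g_k=0$, we obtain
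\[
T_k-T_{k+1}=\iint\delta_hu(x+\sigma)\,\cL f_k(h)\,g_k(\sigma)\diff h\diff\sigma
=\iint\delta_h\delta_\sigma u(x)\,\cL f_k(h)\,g_k(\sigma)\diff h\diff\sigma.
\]
For each $\sigma$ at most two of the numbers $g_k(\sigma)$ are non-zero, so
\[
\Big(\sum_{k=0}^{n-1}\cL f_k(h)\,g_k(\sigma)\Big)^2\le2\sum_{k=0}^{n-1}\big(\cL f_k(h)\big)^2g_k(\sigma)^2.
\]
Summing the identity for $T_k-T_{k+1}$ over $k$ and applying the Cauchy-Schwarz inequality, we find
\[
(T_0-T_n)^2\le2\,\Gamma_2(u)(x)\sum_{k=0}^{n-1}\|\cL f_k\|_*^2\,\|g_k\|_*^2\le C(\beta,d)\,n\,\Gamma_2(u)(x),
\]
because by \eqref{eq:norms} the summands are bounded uniformly in $k$. The claim follows from this bound, \eqref{eq:ends} and $T_0^2\le2(T_0-T_n)^2+2T_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $R=1$ and $C_2=\max\{4B,\,B/(\beta\log2)\}$. For $n=\lfloor N/B\rfloor$ we have $Bn\le N$ and
\[
B\,2^{-\beta n}\le4B\,2^{-\beta N/B}\le C_2\,e^{-N/C_2}\le-\kappa N.
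\]
By Proposition \ref{prop:converse}, for every $u\in\Cc$ there is thus a point $x$ with $|x|\le1$ and
\[
\big(\cL u(x)\big)^2\le N\,\Gamma_2(u)(x)-\kappa N\,\Gamma(u)(x).
\]
The inequality in \eqref{eq:fail} does not hold at this point.
\end{proof}

\begin{remark}
Fix $N$ and let $R=1$. The set of $\kappa$ for which some $u\in\Cc$ satisfies \eqref{eq:fail} is open, by continuity and compactness. Since $\Gamma(u)\ge0$, it contains with each number all larger ones. By scaling and the two theorems, \eqref{eq:fail} therefore has a solution exactly when $\kappa R^\beta>-\tau(N)$, where
\[
C_1^{-1}e^{-C_1N}\le N\tau(N)\le C_2\,e^{-N/C_2}.
\]
We do not determine the exact value of $\tau(N)$.
\end{remark}

\end{document}
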